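# Exact Results for $S$ and $T$ in SCFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oblique parameters of a superconformal extra sector whose only source of mass is its coupling to the Higgs doublets. The available formulas assume a small Higgs anomalous dimension, a single mass threshold, and a splitting of the spectrum into up- and down-type states. We drop all three assumptions. With custodial symmetry, the part of $S$ that is odd in $\log\tan\beta$ is given exactly by the $SU(2)_W^2U(1)_Y$ anomaly. With or without it, the complete large-$\tan\beta$ logarithm of $S$ follows from anomalies of the fixed points along the flow. We also derive a sum rule for $T$, and a unitarity bound on the growth of $S$ whose coefficient is optimal. Finally, we show that the remaining finite parts are not functions of the anomalies, and we exhibit unitary superconformal sectors with negative $S$ and negative $T$.

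## 1 Introduction

The Higgs boson is a natural point of contact between the Standard Model and new physics. Any sector that takes its mass from the Higgs also corrects the $W$ and $Z$ propagators. These corrections are summarized by the parameters $S$ and $T$ [1], which experiment constrains at the level of about $0.1$.

The same parameters pose a formal problem, because they are correlators of *broken* currents and holomorphy does not directly control them. In strongly coupled theories they have been estimated by dimensional analysis [2], by perturbation theory and conjectured dualities [3], and on the lattice [4].

Heckman, Kumar and Wecht [5] proposed that superconformal symmetry makes them calculable. They coupled the Higgs doublets to a superconformal field theory (SCFT) through

$$W=\lambda_uH_u\mathcal O_u+\lambda_dH_d\mathcal O_d . \tag{1.1}$$

Write $m_{u,d}=\lambda_{u,d}v_{u,d}$ and $t=\log|m_u/m_d|$, so that $t=\log\tan\beta$ for equal Yukawas. Let $\Delta=1+\delta$ be the Higgs dimension. Their result, which builds on [6], is

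$$\Delta S=\frac{b_{AA}}{4\pi}-\frac{2b_{W_uY_u}}{\pi}\,t,\qquad \alpha\,\Delta T=\delta\cos^22\beta . \tag{1.2}$$

Here $b_{ab}=-3\,\mathrm{Tr}(R\,T_aT_b)$, $A$ is the axial generator, and $W_u,Y_u$ act only on up-type states. They inferred that $\Delta T\ge0$, and that $\Delta S\geq 0$ at $t=0$. The derivation takes $\delta$ small, models the spectrum by a single threshold, and postulates separate symmetries for up- and down-type states. We know of no later refinement. The OPE methods of [7] also use a single threshold, and concern the Higgs potential.

In this paper we work without these approximations. Our first result holds for a gapped sector with custodial symmetry, at any $\delta$ and any $t$:

$$\Delta S(t)=S_+(t)-\frac2\pi\,\mathrm{Tr}(T_W^2Y)\;t,\qquad S_+(t)=S_+(-t). \tag{1.3}$$

The odd term is thus an ordinary gauge anomaly. It vanishes for any such sector that can be added to the MSSM by itself.

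The even term contains a second logarithm, which is absent from (1.2). Suppose that at large $t$ the flow visits SCFTs $\mathcal T_n$ between thresholds $\Lambda_n\gg\Lambda_{n+1}$. Then, with no need for custodial symmetry,

$$\Delta S\simeq\frac2\pi\sum_n b^{(n)}_{3Y}\log\frac{\Lambda_n}{\Lambda_{n+1}},\qquad b^{(n)}_{3Y}=-3\,\mathrm{Tr}\big(R_nT_{W,n}Y_n\big). \tag{1.4}$$

The generators $T_{W,n}$ and $Y_n$ are fixed recursively by the superconformal R-symmetries $R_n$.

For custodial sectors in which no vev runs away as $m_d\to0$, we further find

$$S_+(t)\le\frac{b_{AA}}{4\pi\Delta}\,|t|+\text{const},\qquad \int_0^t\alpha\,\Delta T\,dt'=\frac{\delta}{1+\delta}\,t+O(1). \tag{1.5}$$

The numerical coefficient in the bound cannot be lowered.

We do not compute the finite part of $S_+$ at strong coupling. We show instead that no formula in terms of anomalies and $\Delta$ can exist for it: at any fixed $t$, the ratio $\Delta S/b_{AA}$ can be moved over an arbitrarily large interval while those data stay fixed. Both positivity statements of [5] fail in explicit models.

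Several of our tools come from earlier work. Holomorphy of unbroken gauge couplings [8] was applied to Higgs decays in [9]. The rule for following a broken current through a supersymmetric flow is due to Abel, Buican and Komargodski [10]; see also [11, 12]. That split custodial multiplets can give negative $S$ was noticed in [13]. What is new here is (1.3)–(1.5), together with the superconformal counterexamples.

Section 2 fixes conventions and treats free multiplets, and section 3 states our assumptions. We study $T$ in section 4 and $S$ in section 5. Section 6 explains what unitarity does and does not imply. Examples follow in section 7, and we conclude in section 8.

## 2 Oblique Parameters and Free Multiplets

We begin with conventions and with a one-loop formula that will be needed later. Let $\Pi_{ab}(q^2)$ be the coefficient of $\eta^{\mu\nu}$ in the vacuum polarization, normalized as in [1]. At Euclidean momentum we write

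$$P_{ab}(p^2)\equiv\Pi_{ab}(-p^2)=P_{ab}(0)+\tau_{ab}\,p^2+\dots ,$$

so that $\tau_{ab}$ is the induced gauge kinetic matrix. Using $\rho=1/(1-\alpha T)$ as in [5],

$$\Delta S=16\pi\,\tau_{3Y},\qquad \alpha\,\Delta T=1-\frac{P_{33}(0)}{P_{11}(0)} . \tag{2.1}$$

The spectral representation, with cutoff $\mu_0$, is

$$P_{ab}(p^2)=P_{ab}(0)+p^2\left[c_{ab}+\int_0^{\mu_0^2}\frac{\sigma_{ab}(s)\,ds}{s+p^2}\right]. \tag{2.2}$$

Only spin-one states contribute to $\sigma_{ab}$, which is a non-negative matrix. At a superconformal fixed point, $\sigma_{ab}=b_{ab}/16\pi^2$ [14]. The counterterm $c_{ab}$ is flavor invariant and independent of the Higgs vevs. Hence $c_{3Y}=0$, and the $3Y$ integral converges.

Now take free chiral multiplets with $W=\widetilde QMQ$, where $M$ is diagonal with entries $m_i$. Let a generator act by the matrix $L$ on $Q$ and by $\widetilde L$ on $\widetilde Q^\dagger$. Put $\bar m^2=zm_i^2+(1-z)m_j^2$. Each contribution to $16\pi^2P$ is an integral over $z\in[0,1]$ of $\log[\mu_0^2/(\bar m^2+z(1-z)p^2)]$ times a weight. The standard weights (see [15] for the fermions) are

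$$\begin{aligned}\text{fermions:}\quad&\big(|L_{ij}|^2+|\widetilde L_{ij}|^2\big)\big[4z(1-z)p^2+2\bar m^2\big]-4m_im_j\,\mathrm{Re}\,L_{ij}\widetilde L_{ij}^*,\\ \text{scalars:}\quad&\big(|L_{ij}|^2+|\widetilde L_{ij}|^2\big)(1-2z)\big[(1-2z)p^2+m_i^2-m_j^2\big].\end{aligned}$$

The two coefficients of $|L_{ij}|^2+|\widetilde L_{ij}|^2$ add up to $p^2+m_i^2+m_j^2$. Summing over $i,j$ and expanding in $p^2$ gives

$$16\pi^2\tau=\sum_{ij}\Big[\big(|L_{ij}|^2+|\widetilde L_{ij}|^2\big)B_{ij}-2\,\big|(ML-\widetilde LM)_{ij}\big|^2C_{ij}\Big], \tag{2.3}$$

$$B_{ij}=\int_0^1dz\,\log\frac{\mu_0^2}{\bar m^2},\qquad C_{ij}=\int_0^1dz\,\frac{z(1-z)}{\bar m^2}.$$

Off-diagonal entries $\tau_{ab}$ follow by polarizing this quadratic form. For one doublet of hypercharge $Y$ and its singlet partners,

$$\Delta S=\frac1{6\pi}-\frac Y\pi\,t . \tag{2.4}$$

The scalars contribute to the logarithm but not to the constant. The constant is therefore $1/6\pi$, as in [16], whereas (1.2) gives $1/4\pi$.

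## 3 The Extra Sector

The extra sector is a unitary $\mathcal N=1$ SCFT with flavor symmetry containing $SU(2)_W\times U(1)_Y$. The operators $\mathcal O_{u,d}$ are chiral primaries of dimension $3-\Delta$, so $m_{u,d}$ have R-charge $2\Delta/3$. We take $1<\Delta<2$, and also allow $\Delta=1$ in section 5.

As in [5], we separate the extra sector from the two Higgs doublet model and neglect soft masses. Concretely, the Higgs and electroweak multiplets are backgrounds, and loops of these fields are omitted. "Exact" will mean to all orders, and non-perturbatively, in the dynamics of the extra sector.

### 3.1 Assumptions

We use three conditions, and will say where each is needed.

**Gapped.** For $m_um_d\ne0$ the sector has a supersymmetric vacuum with a mass gap.

**Custodial.** The flavor symmetry contains $SU(2)_W\times SU(2)_{\widetilde W}\times U(1)_\chi$, with $Y=T_{\widetilde W}+\chi$. The Higgs backgrounds form a bidoublet $\Phi=\mathrm{diag}(m_u,m_d)$. Define

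$$V=T_W+T_{\widetilde W},\qquad A=T_W-T_{\widetilde W}.$$

Then $m_u$ and $m_d$ are neutral under $V$ and $\chi$, and have $A=-1$ and $A=+1$ respectively. There is also an unbroken charge conjugation or parity under which the $A$ current transforms oppositely to the $V$ and $\chi$ currents. These are the basic symmetry assumptions of [5].

**Regular.** No vev runs away as $m_d\to0$ at fixed $m_u$. By this we mean that $P_{ab}(p^2)$ stays bounded at each fixed $p^2\ge0$, and that the effective Kähler potential stays between two positive constants.

## 4 The Kähler Potential and the $T$-Parameter

Here we take the sector to be gapped and custodial, and derive the sum rule in (1.5). For $\Delta>1$ the bare Higgs kinetic term is irrelevant at the fixed point. The gauge boson masses then come from the Kähler potential $K$ generated by the extra sector.

The flavor and R-symmetries allow $K$ to depend on two invariants, $x=\mathrm{Tr}\,\Phi^\dagger\Phi$ and $|\det\Phi|$. Scale invariance makes it homogeneous of degree $1/\Delta$ in them. The choice $K=x^{1/\Delta}$ of [5, 6] is thus one member of a family with a free function.

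A constant vector superfield $s$ along the weak generator $T_a$ leaves $|\det\Phi|$ unchanged and sends $x$ to $x(s)=\mathrm{Tr}(e^{sT_a}\Phi\Phi^\dagger)$. Therefore

$$P_{aa}(0)\propto\partial_s^2K\big|_{s=0}=K_x\,x''+K_{xx}\,x'^2 .$$

We have $x''=x/4$ for every $a$. Also $x'=0$ for $a=1$, and $|x'|=\frac12x\,|\tanh t|$ for $a=3$. Let $\mathcal K(t)$ be $K$ restricted to $|\det\Phi|=1$, where $x=2\cosh t$. Then (2.1) becomes

$$\alpha\,\Delta T=-\tanh^2t\;\frac{xK_{xx}}{K_x}=1-\tanh t\;\frac{\mathcal K''(t)}{\mathcal K'(t)} . \tag{4.1}$$

For equal Yukawas, $\tanh^2t=\cos^22\beta$.

The function $\mathcal K$ is even. It is also convex, because $\mathcal K''$ is proportional to the integrated two-point function of $m_u\mathcal O_u-m_d\mathcal O_d$ with its conjugate. This integral is positive by unitarity, and converges at short distances because $\Delta>1$.

Suppose that $c_1e^{\gamma t}\le\mathcal K\le c_2e^{\gamma t}$ at large $t$, with $\gamma,c_1,c_2>0$. Convexity gives

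$$\mathcal K(t)-\mathcal K(t-\ell)\le\ell\,\mathcal K'(t)\le\mathcal K(t+\ell).$$

Choosing $\ell$ with $c_2e^{-\gamma\ell}<c_1$, we obtain $\log\mathcal K'=\gamma t+O(1)$. Integrating (4.1) by parts now yields

$$\int_0^t\alpha\,\Delta T\,dt'=(1-\gamma)\,t+O(1). \tag{4.2}$$

In a regular sector $K$ is comparable to $|m_u|^{2/\Delta}=e^{t/\Delta}$. Thus $\gamma=1/\Delta$, which proves the sum rule. In particular, whenever $\rho$ has a limit at large $\tan\beta$, that limit is exactly $\Delta$.

The ansatz of [5, 6] has this limit, which we now see does not depend on the ansatz. Its behavior at finite $t$ does, as we show in section 7.1.

## 5 't Hooft Anomalies and the $S$-Parameter

We next derive (1.3) and (1.4). The first formula isolates a piece of $S$ that involves only unbroken currents. The second requires us to follow the broken currents into the infrared.

### 5.1 The Odd Contribution

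Let the sector be gapped and custodial. Since $T_W=\frac12(V+A)$ and $Y=\frac12(V-A)+\chi$, and since the discrete symmetry forces $\tau_{A\chi}=0$,

$$\Delta S=S_++8\pi\,\tau_{V\chi},\qquad S_+\equiv4\pi(\tau_{VV}-\tau_{AA})=16\pi\,\tau_{W\widetilde W}. \tag{5.1}$$

No counterterm is allowed for $\tau_{W\widetilde W}$, so $S_+$ is scale invariant. The phases of $m_{u,d}$ can be removed using $A$ and $R$. Hence $S_+$ depends only on $t$.

At $m_u=m_d$ the gap implies, by Goldstone's theorem, that the diagonal $SU(2)_V$ is unbroken. Its Weyl reflection therefore maps the branch of vacua through this point to itself. The reflection sends $t\to-t$ and reverses both $T_W$ and $T_{\widetilde W}$. It follows that $S_+$ is even.

To find $\tau_{V\chi}$, promote $m_{u,d}$ to chiral superfields. The gap makes the effective action local. The vector superfields of $V$ and $\chi$ enter only through their field strengths, because $m_{u,d}$ are neutral. A D-term with two field strengths carries extra derivatives. For $a,b\in\{V,\chi\}$ the kinetic term is therefore an F-term, and $\tau_{ab}=\mathrm{Re}\,f_{ab}(m_u,m_d)$ with $f_{ab}$ holomorphic [8].

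A rotation generated by $X=A$ or $X=R$ shifts the theta angles by a 't Hooft anomaly. With no massless fields present, $f_{ab}$ must reproduce this shift:

$$\sum_{i=u,d}X(m_i)\,m_i\frac{\partial f_{ab}}{\partial m_i}=\frac{\mathrm{Tr}(X\,T_aT_b)}{4\pi^2}. \tag{5.2}$$

Here $X(m_i)$ is the charge of $m_i$. The normalization can be checked on a free pair of charges $\pm1$, for which $f=-\log m/4\pi^2$.

The two equations (5.2) determine both partial derivatives of $f_{ab}$, so

$$\tau_{ab}=-\frac{b_{ab}}{16\pi^2\Delta}\log|m_um_d|-\frac{\mathrm{Tr}(A\,T_aT_b)}{8\pi^2}\,t+\text{const}. \tag{5.3}$$

The non-abelian symmetry gives $b_{V\chi}=0$, $\mathrm{Tr}(AV^2)=0$ and $b_{VV}=b_{AA}$. It also forces $\tau_{V\chi}=0$ at $t=0$. The discrete symmetry gives $\mathrm{Tr}(T_{\widetilde W}^2\chi)=-\mathrm{Tr}(T_W^2\chi)$, so $\mathrm{Tr}(AV\chi)=2\,\mathrm{Tr}(T_W^2Y)$. Therefore

$$\tau_{V\chi}=-\frac{\mathrm{Tr}(T_W^2Y)}{4\pi^2}\,t,\qquad \tau_{VV}=-\frac{b_{AA}}{16\pi^2\Delta}\log|m_um_d|+\text{const}. \tag{5.4}$$

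Substituting the first expression in (5.1) proves (1.3).

The MSSM is anomaly free, so a sector added to it alone must have $\mathrm{Tr}(T_W^2Y)=0$. Its $\Delta S$ is then an even function of $t$, independent of the $\chi$ charges. In such a sector the hypercharge logarithm cannot be used to cancel the constant term.

### 5.2 Broken Currents Across a Threshold

We now drop custodial symmetry. Suppose that for $|m_d|\ll|m_u|$ the flow starts at the SCFT $\mathcal T_0$ and passes near SCFTs $\mathcal T_1,\mathcal T_2,\dots$ before reaching a gap. Some of these may be free, but we assume that none contains a free abelian gauge field. We also assume that each step $\mathcal T_{n-1}\to\mathcal T_n$ is triggered by a chiral parameter $\kappa_n$ with definite charges. This may be a superpotential coupling or a vev.

Let $X_{n-1}$ be a flavor generator of $\mathcal T_{n-1}$. We claim that below the threshold its current creates the same spin-one states as the current of

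$$X_n=X_{n-1}+\nu\,(R_n-R_{n-1}),\qquad \nu=\frac{X_{n-1}(\kappa_n)}{R_{n-1}(\kappa_n)} . \tag{5.5}$$

This is the rule of [10]. We rederive it in a form adapted to (2.2).

The combination $\widehat X=X_{n-1}-\nu R_{n-1}$ leaves $\kappa_n$ invariant. Its current is conserved and unbroken throughout the step, and flows to a conserved current of $\mathcal T_n$. Improvement terms are irrelevant, as there is no free photon. The supercharges have the same $\widehat X$ charge at both ends. Hence $\widehat X=X_n-\nu R_n$ for some flavor generator $X_n$ of $\mathcal T_n$, and (5.5) is its definition. On states of invariant mass well below the threshold,

$$\big(J^\mu_{X_{n-1}}-\nu J^\mu_{R_{n-1}}\big)|0\rangle=\big(J^\mu_{X_n}-\nu J^\mu_{R_n}\big)|0\rangle . \tag{5.6}$$

Unbroken supersymmetry separates the two terms on each side.

- A flavor current, conserved or not, is a component of a real scalar superfield. The spin-one states it creates lie in multiplets with spins $(0,\frac12,\frac12,1)$.
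- The superconformal R-current is the bottom component of the Ferrara–Zumino multiplet [17], and remains so after a superpotential deformation. The spin-one states it creates lie in multiplets with spins $(1,\frac32,\frac32,2)$.

These are inequivalent representations. Projecting (5.6) onto the first kind proves the claim.

### 5.3 The Complete Logarithm

Apply (5.5) repeatedly, starting from $T_W$ and $Y$. In the window $\Lambda_{n+1}^2\ll s\ll\Lambda_n^2$ we find $\sigma_{3Y}=b^{(n)}_{3Y}/16\pi^2$. Above $\Lambda_1$ the density tends to zero, since $b^{(0)}_{3Y}=0$. Equations (2.1) and (2.2) give

$$\Delta S=16\pi\int\frac{ds}{s}\,\sigma_{3Y}(s)\simeq\frac2\pi\sum_nb^{(n)}_{3Y}\log\frac{\Lambda_n}{\Lambda_{n+1}},$$

which is (1.4). The threshold regions add terms of order one. Marginally irrelevant couplings, which run as an inverse logarithm, add terms of order $\log\log(\Lambda_n/\Lambda_{n+1})$.

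Every ingredient is conformal or holomorphic data. The $R_n$ follow from $a$-maximization [18] or from a dual description. A trigger of size $\kappa_{n+1}$ in units of $\Lambda_n$ takes effect at

$$\Lambda_{n+1}=\Lambda_n\,|\kappa_{n+1}|^{2/(3R_n(\kappa_{n+1}))}.$$

In a free theory $R_n=R_{n-1}$ on the surviving fields, so they keep their ordinary charges. In an interacting theory they do not, and this produces the logarithm missing from (1.2).

## 6 What Unitarity Does and Does Not Imply

Positivity of $b_{AA}$ was used in [5] to bound $\Delta S$ from below. The axial correlator, however, enters (5.1) with a minus sign. We show that it gives an upper bound, and then that there is no bound in terms of anomalies at fixed $t$.

### 6.1 An Upper Bound

Let the sector be gapped, custodial and regular. Set $|m_u|=1$ and $|m_d|=e^{-t}$ with $t\ge0$. Since $\sigma_{AA}\ge0$, equation (2.2) implies

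$$\tau_{AA}\ge P_{AA}(1)-P_{AA}(0).$$

By regularity the right side is bounded uniformly in $t$. By (5.4), $\tau_{VV}=b_{AA}t/16\pi^2\Delta$ up to a constant. Since $S_+$ is even,

$$S_+(t)\le\frac{b_{AA}}{4\pi\Delta}\,|t|+\text{const}, \tag{6.1}$$

where the constant depends on the sector but not on $t$. Section 7.2 gives models whose slopes come arbitrarily close to saturating (6.1).

### 6.2 The Finite Part Is Not Fixed by Anomalies

Consider $SU(N_c)$ SQCD with $g$ copies of

$$Q\in(\mathbf 2,\mathbf 1)\oplus(\mathbf 2,\mathbf 3),\qquad \widetilde Q\in(\mathbf 1,\mathbf 2)\oplus(\mathbf 3,\mathbf 2),\qquad\chi=0 .$$

There are $N_f=8g$ flavors, and a source for any meson has dimension $\Delta=3N_c/N_f$ [19]. At large $N_c$ we can make $\delta$ arbitrarily small, and the 't Hooft coupling is then of order $\delta$. At fixed quark mass ratios, $\Delta S/gN_c$ is given by (2.3) up to $O(\delta)$. The gauge multiplet confines at an exponentially smaller scale, with a power-suppressed effect on $S$.

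Three bidoublet mesons respect the discrete symmetry. Take $\mathcal O$ to be a combination of them with coefficients $y_1,y_2,y_3$. The mass matrix is block diagonal in $V$:

$$M_{3/2}=2y_2m_d,\qquad M_{1/2}=\begin{pmatrix}y_1m_u&y_3m_u&-\sqrt2\,y_3m_d\\ y_3m_u&y_2m_u&\sqrt2\,y_2m_d\\ -\sqrt2\,y_3m_d&\sqrt2\,y_2m_d&0\end{pmatrix}. \tag{6.2}$$

The columns of $M_{1/2}$ are the doublet state and the sextet states $|\frac12,0\rangle$ and $|{-\frac12},1\rangle$. The axial generator acts on the two blocks as $L=-\widetilde L=-\frac12$ and $\mathrm{diag}(\frac12,\frac12,-\frac32)$. Conservation of $A$ decides which Higgs appears in each entry and forces the zero. Invariance under $SU(2)_V$ at $m_u=m_d$ fixes the numerical factors. The blocks with negative $V$ have $m_u\leftrightarrow m_d$ and $L\to-L$.

With $\zeta=y_1y_2+3y_3^2$ one finds $\det M_{1/2}=-2y_2\zeta\,m_um_d^2$. The sector is therefore gapped on the connected set $y_2\zeta\ne0$ in $\mathbb C^3$.

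Now vary $y_1$ so that $\zeta\to0$. One state in each of the $V=\pm\frac12$ blocks becomes light, with mass proportional to $\zeta$ and wave function proportional to $(y_2,\;y_3,\;-\sqrt2\,y_3e^{\pm t})$. Its diagonal axial charge is

$$\pm\frac{1-3w_\pm}{2(1+w_\pm)},\qquad w_\pm=\frac{2|y_3|^2e^{\pm2t}}{|y_2|^2+|y_3|^2}.$$

The only unbounded terms in (2.3) are those containing the diagonal $B_{ii}$ of these states. They give

$$\Delta S\simeq\frac{gN_c}{\pi}\big[\varphi(w_+)+\varphi(w_-)\big]\log\frac1{|\zeta|^2},\qquad\varphi(w)=\frac{w(1-w)}{(1+w)^2}. \tag{6.3}$$

The bracket takes both signs at every $t$. It is positive when $|y_3/y_2|$ is small and nonzero. When $|y_3/y_2|\to\infty$, the larger of $w_\pm$ tends to a value of at least $2$. Since $\varphi\le\frac18$ for all $w\geq0$ and $\varphi\le-\frac29$ for $w\ge2$, the bracket is then negative.

Fix $t$ and any $s_0>0$. Choose two gapped points at which the one-loop value of $\Delta S/b_{AA}$ is above $s_0$ and below $-s_0$, and join them by a gapped path. Then take $\delta$ small enough. By continuity, *$\Delta S/b_{AA}$ takes every value in $[-s_0,s_0]$ within a single SCFT*. The anomalies, and the dimension and quantum numbers of $\mathcal O$, are constant along the path.

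Making the Higgs dynamical does not restore a formula in terms of anomalies. At the mixed fixed point with $y_3\neq0$, the doublet and sextet quarks must have equal anomalous dimensions. At leading order $\mathrm{Tr}\,M^\dagger M$ per state must then agree for the two, which gives

$$|y_1|^2+2|y_3|^2=3|y_2|^2 .$$

There are four couplings and three conditions, so these fixed points form a conformal manifold [20], with constant anomalies. Take $t=0$, $y_2=1$ and $y_1=-(3-2y_3^2)^{1/2}$. As $y_3\to0$, equations (2.4) and (7.1) below give $\Delta S\simeq-0.20\,gN_c$. As $y_3^2\to(2\sqrt7-1)/9$, we have $\zeta\to0$ with $w_\pm<1$, so (6.3) is large and positive. Thus $\Delta S$ changes sign along an exactly marginal direction.

## 7 Examples

We now apply these results to weakly coupled fixed points, to SQCD at strong coupling, and to a theory without a manifestly $\mathcal N=2$ Lagrangian. The models are chosen for calculability and are not meant to be realistic.

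### 7.1 Weakly Coupled Fixed Points

**Negative $S$.** Keep only the sextets of section 6.2, so that $N_f=6g$ and there is a single Yukawa coupling. Work at $t=0$, in units where $y_2m_u=\mu_0=1$, and put $l=\log4$. The masses are $1$ and $2$. Labelling states by their mass,

$$B_{11}=0,\quad B_{22}=-l,\quad B_{12}=1-\tfrac43l,\qquad C_{11}=\tfrac16,\quad C_{22}=\tfrac1{24},\quad C_{12}=\tfrac{15-8l}{54}.$$

The $V=\frac12$ block has eigenvalues $-1$ and $2$. In its eigenbasis,

$$L=-\widetilde L=\begin{pmatrix}-\frac56&\frac{2\sqrt2}3\\[2pt] \frac{2\sqrt2}3&-\frac16\end{pmatrix},\qquad ML-\widetilde LM=\begin{pmatrix}\frac53&\frac{2\sqrt2}3\\[2pt] \frac{2\sqrt2}3&-\frac23\end{pmatrix}.$$

By (2.3), this block contributes $-\frac{130}{81}+\frac{916}{243}l$ to $16\pi^2(\tau_{VV}-\tau_{AA})$. The $V=\frac32$ block contributes $\frac13-4l$. Doubling for negative $V$,

$$\frac{\Delta S}{gN_c}=-\frac{309+112\log2}{486\pi}+O(\delta)\simeq-0.25 . \tag{7.1}$$

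This sector is unitary, superconformal and exactly custodial, and it mixes weakly with the Higgs. It has $b_{AA}\simeq11gN_c$, for which (1.2) predicts $\Delta S/gN_c\simeq+0.88$.

**$T$ near the custodial point.** The one-loop Kähler potential is a multiple of $-\mathrm{Tr}\,M^\dagger M\log M^\dagger M$, plus a multiple of $\mathrm{Tr}\,M^\dagger M$. Homogeneity fixes the relative coefficient, so $K\propto\mathrm{Tr}(M^\dagger M)^{1-\delta}$ to first order in $\delta$. If the squared masses are proportional to $\cosh t\pm\xi\sinh t$, then (4.1) gives

$$\alpha\,\Delta T=\delta\left[1-\frac{1-\xi^2}{1+(1-\xi^2)\sinh^2t}-\frac{2\xi\,\mathrm{artanh}(\xi\tanh t)}{\sinh2t}\right]=\delta\left(1-\xi^2+\tfrac23\xi^4\right)t^2+O(t^4). \tag{7.2}$$

When $y_1$ dominates in (6.2), we have $\xi=1$ and the coefficient of $\delta t^2$ is $\frac23$, as found for doublets in [16]. When $y_3$ dominates, $\xi=\frac13$ and the coefficient is $\frac{218}{243}$. Formula (1.2) gives $1$ in both cases. So $\delta$ and the anomalies do not determine $\Delta T$ at finite $t$.

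**Negative $T$.** Return to the pure sextet model. The meson vev is exactly proportional to $(\det M)^{1/N_c}M^{-1}$ [19]. At $m_um_d=1$ the determinant is constant. One entry of $M^{-1}$ grows as $m_u/m_d^2=e^{3t/2}$, while the others grow no faster than $e^{t/2}$. This sector is not regular.

Mesons have dimension $3-\Delta$, so the large vev sets a scale $f\sim e^{3t/(2(3-\Delta))}$. In units of $f$, the quark masses and the other meson vevs tend to zero. The vacuum thus approaches a fixed point on the moduli space of massless SQCD, where $K\sim f^2$. Equation (4.2) applies with $\gamma=3/(3-\Delta)$, and the large-$t$ mean of $\alpha\Delta T$ is

$$-\frac{\Delta}{3-\Delta}<0 . \tag{7.3}$$

For small $\delta$ this regime requires $t\gg1/\delta$. It nevertheless shows that unitarity alone does not fix the sign of $\Delta T$.

### 7.2 SQCD with Doublets

The SQCD example of [5] has $g$ copies of $Q\in(\mathbf2,\mathbf1)_\chi$ and $\widetilde Q\in(\mathbf1,\mathbf2)_{-\chi}$. Its data are

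$$\Delta=\frac{3N_c}{2g},\qquad b_{AA}=\frac32N_c^2,\qquad\mathrm{Tr}(T_W^2Y)=\frac12gN_c\chi .$$

The exact odd term in $\Delta S$ is $-gN_c\chi t/\pi$. The estimate in [5] is larger by a factor of $\Delta$.

To find the even logarithm, take $N_c<g<3N_c/2$ and put $\widetilde N=g-N_c$. Below the up-type threshold $\Lambda_1$ we have SQCD with $g$ flavors. This flows to a free theory of $g^2$ mesons $\mathcal M$ and $2g\widetilde N$ magnetic quarks $q,\tilde q$, which are baryons when $\widetilde N=1$ [19].

The preserved R-symmetry is $R_0+\frac{2\Delta}3A$. Under it, $q$ has charge $N_c/g$ and $\mathcal M$ has charge $2\widetilde N/g$, while $R_1=\frac23$ for both. With $\eta=\delta/\Delta$, equation (5.5) and the matching of baryon number give

| | $V$ | $\chi$ | $A_1$ |
|---|---|---|---|
| $q$ | $-N_c/2\widetilde N$ | $N_c\chi/\widetilde N$ | $\eta$ |
| $\tilde q$ | $N_c/2\widetilde N$ | $-N_c\chi/\widetilde N$ | $\eta$ |
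| $\mathcal M$ | $0$ | $0$ | $-2\eta$ |

The quarks and mesons therefore contribute to $b_{3Y}$ the amounts

$$b^{q}=\frac{gN_c^2}{8\widetilde N}(1-4\chi)-\frac{g\widetilde N\eta^2}{2},\qquad b^{\mathcal M}=-g^2\eta^2 .$$

In units of $\Lambda_1$, the superpotential term $e^{-t}\,\mathrm{Tr}\,\mathcal M$ produces the vev $\langle\mathcal M\rangle\sim e^{-t\widetilde N/N_c}$. This gives mass to the quarks. The mesons remain free across this threshold, so (5.5) leaves their charges unchanged. The magnetic gauge multiplet is neutral. The non-perturbative superpotential then gives the mesons a mass of order $e^{-t}/\langle\mathcal M\rangle$.

Equation (1.4) now reads $\Delta S\simeq\frac2\pi\big[b^q\widetilde N/N_c+b^{\mathcal M}(1-\widetilde N/N_c)\big]t$ for $t>0$. Using $g=N_c+\widetilde N$,

$$\Delta S=\frac{gN_c}{4\pi}\left[1-4\eta^2\Big(2-\frac{\widetilde N^2}{N_c^2}\Big)\right]|t|-\frac{gN_c\chi}{\pi}\,t+O(\log|t|). \tag{7.4}$$

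The magnetic computation provides two checks on section 5.1. Its $\chi$ term reproduces (1.3), and its $\eta$-independent even term reproduces $\tau_{VV}$ in (5.4).

The even logarithm is of the same order as the odd one and survives at $\chi=0$. Since $b_{AA}/\Delta=gN_c$, the square bracket is the ratio of its slope to the bound (6.1). This ratio tends to one as $\delta\to0$, with $t\to\infty$ taken first, so the coefficient in the bound is optimal.

### 7.3 A D3-Brane at an $E_8$ Point

The F-theory sectors considered in [5] are deformations of the $\mathcal N=2$ theory with $E_8$ flavor symmetry [21]. We compute the first coefficient in (1.4) for this parent theory, which has $\Delta=1$.

The parameter $m_u$ couples to a root component of the moment map. Let $h$ be the spin generator of the corresponding root $SU(2)$, so that $h(m_u)=-1$. Let $r$ and $I_3$ be the $\mathcal N=2$ R-symmetry generators, so that $R_0=\frac13r+\frac43I_3$. The central charges $(a,c,k)=(\frac{95}{24},\frac{31}6,12)$ [21] are equivalent to

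$$\mathrm{Tr}\,r^3=\mathrm{Tr}\,r=-58,\qquad\mathrm{Tr}\,rI_3^2=\tfrac{11}2,\qquad\mathrm{Tr}\,rh^2=-6 .$$

Following [22], we assume that the flow has no accidental symmetries. Then $R_1=2I_3+uF$ with $F=r-2I_3+2h$, and

$$\mathrm{Tr}\,R_1^3=-64u^3-132u^2+66u,\qquad\mathrm{Tr}\,R_1F^2=-64u-44 .$$

Maximizing $3\,\mathrm{Tr}R_1^3-\mathrm{Tr}R_1$ gives $72u^2+99u-32=0$, so $u\simeq0.270$.

Equation (5.5) maps $h$ to $\frac12(1-3u)F$. Write $T_W=\frac12h+T_\perp$ and $Y=-\frac12h+Y_\perp$, with $T_\perp$ and $Y_\perp$ in the unbroken $E_7$. Since $T_W$ and $Y$ are orthogonal in $E_8$, we have $\mathrm{Tr}\,rT_\perp Y_\perp=\frac14\mathrm{Tr}\,rh^2$. Therefore

$$b^{(1)}_{3Y}=\tfrac92u-\tfrac34(1-3u)^2(16u+11)\simeq0.80 . \tag{7.5}$$

Each $e$-fold of energy spent near this fixed point adds $2b^{(1)}_{3Y}/\pi\simeq0.51$ to $\Delta S$. The parent theory has a Coulomb branch, so the length of this window depends on how the D3-brane is stabilized.

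## 8 Conclusions

We have replaced the single-threshold estimate (1.2) by results that hold at any coupling in the extra sector. The odd part of $\Delta S$ is exactly the anomaly $\mathrm{Tr}(T_W^2Y)$. The complete large-$\tan\beta$ logarithm is determined by the R-symmetries along the flow, and unitarity bounds its even part from above. In regular sectors the asymptotic mean of $\alpha\Delta T$ is $\delta/(1+\delta)$.

The finite remainders are not functions of the anomalies, and neither parameter has a fixed sign. For model building this opens a possibility: quarks in larger custodial representations can cancel the positive $S$ of doublets at $\tan\beta=1$, where $T$ vanishes.

Two extensions seem worthwhile. One is to include soft masses and Higgs loops, which a comparison with data would require. The other is to ask whether extended supersymmetry in the extra sector protects the finite part of $S_+$.
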